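\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}

\title{Piercing independent sets in graphs of bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(G)$ be the least number of vertices needed to meet all maximum independent sets of a graph $G$. We construct $n$-vertex graphs of bounded VC-dimension in which both $\alpha(G)$ and $h(G)$ are linear in $n$. This disproves a conjecture of Cheng, Huang, Rong and Xu, and strengthens the recent disproof of the Bollob\'as--Erd\H{o}s--Tuza conjecture. In contrast, we show that $h(G)\le n^{1-\Omega(1)}$ if $\alpha(G)$ is linear and $G$ has no large half graph.
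\end{abstract}

\section{Introduction}

Write $h(G)$ for the least number of vertices needed to meet all maximum independent sets of a graph $G$. In the early 1990s, Bollob\'as, Erd\H{o}s and Tuza (see~\cite{CG}) conjectured that $h(G)=o(n)$ for $n$-vertex graphs with $\alpha(G)=\Omega(n)$. Alon~\cite{Alon} found such graphs with $h(G)=\Omega(\sqrt n)$. The conjecture was disproved very recently in a note of Xu~\cite{Xu}, who credits the result to Shangguan, Gao and AI tools.

It remains to understand which structural assumptions make the statement true. Hajebi, Li and Spirkl~\cite{HLS} bounded $h(G)$ in terms of the clique number when $G$ has no induced $P_5$. Ai, Liu, Xu and Zhou~\cite{ALXZ} gave a polynomial bound when $G$ has no large induced matching, by estimating the VC-dimension of the family of maximum independent sets and applying the $\eps$-net theorem~\cite{HW}. Cheng and Xu~\cite{CX} proved the Bollob\'as--Erd\H{o}s--Tuza statement for graphs with no induced $K_{s,t}$. Cheng, Huang, Rong and Xu~\cite{CHRX} proved it for disk graphs, circle graphs and graphs of VC-dimension one, and proposed a common generalization. Here the \emph{VC-dimension} of a set system is the largest size of a set $S$ on which it has all $2^{|S|}$ traces, and that of a graph is the VC-dimension of its family of neighborhoods.

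\begin{conj}[\cite{CHRX}]\label{conj}
If $G$ is an $n$-vertex graph of bounded VC-dimension with $\alpha(G)=\Omega(n)$, then $h(G)=o(n)$.
\end{conj}

Our main result is that Conjecture~\ref{conj} is false.

\begin{theorem}\label{main}
There are constants $c,C>0$ and arbitrarily large graphs $G$ of VC-dimension at most $C$ with $\alpha(G)\ge c|G|$ and $h(G)\ge c|G|$.
\end{theorem}

These graphs have no induced copy of the incidence graph between a $(C+1)$-set and its subsets. So the theorem of Cheng and Xu does not extend from $K_{s,t}$ to all bipartite graphs. Also, by the $\eps$-net theorem, their families of maximum independent sets have linear VC-dimension. So a bound on the VC-dimension of the graph itself gives nothing for the method of~\cite{ALXZ}.

The standard strengthening of bounded VC-dimension does suffice, and with a power saving. A graph is \emph{$k$-stable} if there are no vertices $a_1,\dots,a_k,b_1,\dots,b_k$ such that $a_ib_j$ is an edge exactly when $i\le j$.

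\begin{theorem}\label{stable}
For every $k$ there are $C,\eps>0$ such that every $k$-stable graph $G$ on $n$ vertices satisfies $h(G)\le Cn^{2-\eps}/\alpha(G)$.
\end{theorem}

The outline of our construction comes from~\cite{Xu}. One first builds a graph $H$ whose independence number survives random deletions. One then superimposes many reorderings of $H$, so that a given set of deleted vertices looks random to most of them. The remaining damage is repaired by ``guards'', which are coordinated by Dinur's assignment tester. In~\cite{Xu}, each of these three steps combines an unbounded number of independent dense structures, which gives no control of the VC-dimension. We rebuild all three. The main new ingredients are a family of graphs on a space of polynomials whose neighborhoods \emph{jointly} have bounded VC-dimension (Lemma~\ref{lem:T}), and a system of lists for the guards that works at all scales and has bounded VC-dimension (Lemma~\ref{lem:lists}).

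\section{The proofs}

Logarithms are binary unless a base is shown. A \emph{constant} does not depend on the order of the graph being built. Call a set system, relation or graph \emph{tame} if its VC-dimension is at most a constant. By the Sauer--Shelah lemma, this holds exactly when the number of traces on any finite set is bounded by a fixed polynomial in its size. Hence tameness is preserved by preimages, by unions of boundedly many families, and by Boolean combinations of boundedly many sets. It is also preserved by transposing a relation; see~\cite[Chapter 10]{Mat} for these facts. Laminar families and families of intervals are tame.

\subsection{Three tools}

Let $P$ be a set of $n\ge2$ \emph{positions}. A \emph{choice} declares some positions \emph{active} and gives each of them a \emph{label} in $[L]$. A nonempty family of choices is \emph{efficient} if the choices can be encoded by binary strings of a common length at most $n^{100}$ so that, for all $x$ and $l$, the choices giving $x$ the label $l$ are recognized by a Boolean circuit of size at most $n^{100}$. Our choices will be tables with $O(n^3)$ entries subject to explicit counting and incidence conditions, so our families are efficient for large $n$.

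\begin{theorem}[Dinur~\cite{Dinur}; see also {\cite[Lemma 2.2]{Xu}}]\label{pcp}
For every satisfiable Boolean circuit of size $r\ge2$ there is a system of $r^{O(1)}$ two-variable constraints, on the input bits and on auxiliary variables over a fixed alphabet, with the following properties. Every accepted input extends to a satisfying assignment. Every assignment whose input has relative distance $\delta$ from the accepted inputs violates an $\Omega(\delta)$ fraction of the constraints.
\end{theorem}

The first tool is a variant of~\cite[Lemma 2.3]{Xu}, arranged to have property (iv).

\begin{lemma}\label{lem:labels}
There is an absolute constant $0<\gamma<1$ such that for all constants $\eta>0$ and $L$ there is a constant $K$ as follows. For every efficient family of choices and every $b\ge\max\{n^{1/\gamma},2/\eta\}$, there is a tame graph on $P\times[b]\times[L]\times[K]$, the third coordinate being called the label, such that:
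\begin{enumerate}[(i),nosep]
\item every \emph{slot} $\{x\}\times\{j\}\times[L]\times[K]$ is a clique;
\item for each choice, some independent set has a vertex with the chosen label in every slot of every active position;
\item for each independent set $I$ there is a choice in which every position containing at least $\eta b$ vertices of $I$ is active, and has the label carried by all these vertices;
\item adjacency of $(x,j,l,w)$ and $(x',j',l',w')$ with $x\ne x'$ is given by a tame relation between $(j,w)$ and $(j',w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode the choices by a systematic binary linear code of constant rate and relative distance at least $1/10$. For each pair $(x,l)$ occurring in a choice, apply Theorem~\ref{pcp} to the codewords of the choices giving $x$ the label $l$. If $\gamma$ is small, the code has length at most $b$ and each system has at most $2^b$ assignments.

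Let $k$ be a large constant. For each $j\in[b]$ draw $k$ random coordinates of the code. For each $(x,l,j)$ draw $k$ random constraints of the system $(x,l)$. Each of the following fails with probability at most $4^b2^{-\Omega(k\eta b)}<1$, so we can fix the draws, separately for each system, so that they hold.
\begin{enumerate}[(a),nosep]
\item The coordinates drawn for any $\eta b$ indices cover $99\%$ of all coordinates.
\item If an assignment satisfies the constraints of $(x,l)$ drawn for $\eta b$ indices, then its input is within distance $1/100$ of an accepted word.
\end{enumerate}
Let $w$ list values for $k$ coordinates and for the variables of $k$ constraints. Then $(x,j,l,w)$ describes a partial assignment of the system $(x,l)$. Call it \emph{valid} if this system exists and the assignment is well defined and satisfies its $k$ constraints. Join two vertices at the same position if they share a slot, have different labels, or disagree on a variable, or if one of them is invalid. Join vertices at different positions if they disagree on a coordinate drawn for both of their indices.

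Disagreement is a Boolean combination of boundedly many equalities, so the graph is tame. Properties (i), (ii) and (iv) are immediate. In (iii), the at least two vertices of $I$ at such a position are valid, share a label and extend to one assignment. By (b) its input is within $1/100$ of a codeword giving this label. By (a) the inputs at two such positions are within $2/100$ of each other. Hence all these codewords coincide.
\end{proof}

The second tool abstracts the counting in~\cite[Claim 3.2]{Xu}. A \emph{slotted graph} is a graph with a partition of its vertices into cliques, again called slots. For an independent set $I$, let $R(I)$ be the set of vertices outside $I$ with no neighbor in $I$. A slotted graph is \emph{$(a,d)$-tight} if at most $d(a-|I|)$ slots meet $R(I)$, for every independent set $I$. It then has independence number at most $a$ and at most $da$ slots. If no slots are specified, they are the single vertices.

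Take $n$ positions, some called \emph{guards} and the others \emph{ordinary}. Place one \emph{unit} at each ordinary position and three at each guard. The units are disjoint $(a,d)$-tight slotted graphs with $b\ge n^{1/\gamma}$ slots each, where $b$ is large. For each guard and each label fix a set of slots, called its \emph{list}. Suppose that we have an efficient family of choices, each of which does the following.
\begin{enumerate}[label=(A\arabic*),nosep]
\item It \emph{uses} the unit at each active ordinary position and the first two or all three units at each active guard, $M$ units in total. An unused third unit of an active guard is on that guard's list.
\item It makes each active guard \emph{responsible} for at most $\kappa$ inactive positions, at most one of them ordinary. Every slot of an inactive position is on the list of a guard responsible for that position.
\end{enumerate}
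In each unit at a guard, select all but at most $a/(12(\kappa+1))$ slots; the selected slots must be single vertices. Apply Lemma~\ref{lem:labels} with $3b$ slots per position and a constant $\eta\le a/(12(\kappa+1)b)$. Replace each selected vertex by the corresponding slot from that lemma. The new vertices keep their edges from the lemma and inherit those of the vertex they replace. Finally, join each new vertex to all other vertices in the slots on the list of its guard and label. Call the resulting slotted graph the \emph{assembly}.

\begin{lemma}\label{lem:assembly}
If $d\ge6(\kappa+1)b/a$, then the assembly is $(Ma,d)$-tight. Given a choice, and independent sets in its used units that avoid the lists of all active guards, the assembly has an independent set occupying the same slots.
\end{lemma}

\begin{proof}
The second statement follows from Lemma~\ref{lem:labels}(ii). For the first, let $I$ be independent. Call a guard \emph{strong} if at least $3\eta b$ of its new vertices lie in $I$, and \emph{weak} otherwise. A weak guard contains at most $a/(2(\kappa+1))$ vertices of $I$. Take the choice from Lemma~\ref{lem:labels}(iii). Every strong guard is active, and its list misses $I\cup R(I)$.

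Thus every inactive position meeting $I\cup R(I)$ can be charged to a weak active guard responsible for it. Such a guard and the positions charged to it contain at most $3a/2$ vertices of $I$ and at most $3(\kappa+1)b\le da/2$ slots, while the guard uses at least two units. In each remaining used unit, $I$ projects to an independent set $I'$ of the original unit without loss of size, and $R(I)$ projects into $R(I')$. Apply tightness there and sum.
\end{proof}

In the third tool, a \emph{role} is just an object that has to be placed at some positions, its \emph{hosts}. The proof uses McDiarmid's coupling~\cite{McD}, a variant of which appears in~\cite[Claim 3.7]{Xu}.

\begin{lemma}\label{lem:hosts}
For every $k$ there is $\kappa$ such that the following holds. Let $P$ be a set of $n$ positions, $W$ a set of at most $13n$ roles, and $\mathcal I$ a finite set. For each $\iota\in\mathcal I$ and $Q\subseteq W$ with $|Q|\le s$, let $S(\iota,Q)\subseteq P$ have size at most $\mu n$. If
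\[|\mathcal I|\,\big(e|W|(2\mu)^k/s\big)^s\le 1/2,\]
then we can assign hosts, with at most $\kappa$ roles at each position, so that for every $\iota$ there is a $Q$ for which every role outside $Q$ has a host outside $S(\iota,Q)$.
\end{lemma}

\begin{proof}
Each role draws $k$ pairs of independent uniform positions. Fix $\iota$. Say that a role $w\notin Q$ \emph{rejects} $Q$ if all its pairs meet $S(\iota,Q)$. This has probability at most $\pi=(2\mu)^k$.

One role at a time, replace this rule by a single independent coin that makes $w$ reject all $Q\not\ni w$ with probability $\pi$, and none otherwise. This cannot decrease the probability that every $Q$ is rejected. Indeed, condition on the other roles. If no set survives them, or some surviving set contains $w$, then $w$ is irrelevant. Otherwise the probability changes from at most $\pi$ to $\pi$. After all replacements, the set of roles whose coins reject is not rejected, provided it has size at most $s$. So the probability of failure for some $\iota$ is at most $|\mathcal I|\binom{|W|}{s}\pi^s\le1/2$.

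For large $\kappa$, the probability that some $j$ positions contain $\kappa j$ of the pairs is at most
\[\sum_{j\ge1}\binom nj\binom{13kn}{\kappa j}(j/n)^{2\kappa j}<1/2.\]
If neither event occurs, Hall's theorem picks a host from each pair with no position picked more than $\kappa$ times.
\end{proof}

\subsection{Surviving random deletions}

Apart from tameness, the next lemma follows from~\cite[Lemma 3.1]{Xu}. We obtain tameness by using laminar lists, and by reading the colors for all steps from a single real number.

\begin{lemma}\label{lem:H}
There are constants $d,p>0$ and tame graphs $H$ of arbitrarily large order $b$ such that $H$ is $(\alpha(H),d)$-tight, and deleting its vertices independently with probability $p$ decreases $\alpha(H)$ with probability at most $2^{-z}$, where $z=b\,2^{-\sqrt{\log b}}$.
\end{lemma}

\begin{proof}
Fix a large constant $m$. Start with the complete $m$-partite graph with parts of size $2^{\lfloor m^{1/3}\rfloor}$, whose slots are single vertices. We repeatedly assemble copies of the current graph. The slots descending from one copy of one part form a \emph{group}. Independently, each group receives a uniform \emph{shade} in $[0,1)$ and is \emph{lost} with probability $1/4$. The edges will depend on the shades, but the slots will not.

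Let $b$ be the current number of slots and $\ell=\lceil\log b\rceil$. We maintain numbers $a,\sigma,z$ with the following properties.
\begin{enumerate}[(a),nosep]
\item The graph is always $(a,24m)$-tight, $b\le2ma$, and at most $b/(48m)$ slots have ever been replaced.
\item We have $z\ge\ell^2$. For every set $J\subseteq[0,1)$ of measure at most $\sigma$, with probability at least $1-2^{-z}$ some independent set of size $a$ avoids all groups that are lost or have shade in $J$.
\end{enumerate}
Initially these hold with $a=b/m$, $\sigma=1/4$ and $z=m$.

\medskip\noindent\emph{One step.}
Take $n=\lfloor b^\gamma\rfloor$ positions. Cut $[0,1)$ into $r=\ell^5$ equal intervals, called \emph{colors}. Take a complete binary tree with $2^k$ leaves, where $2^k\le n/\ell^{10}<2^{k+1}$, and let $|\nu|$ be the number of leaves below a node $\nu$. For each color $c$ and node $\nu$, designate $|\nu|$ positions as guards of type $(c,\nu)$. This gives $g=r(k+1)2^k\le n/\ell^4$ distinct guards. Give each position an independent uniform leaf for each color $c$, its \emph{$c$-leaf}. A guard of type $(c,\nu)$ \emph{sees} the positions whose $c$-leaf is below $\nu$.

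Put $s=\lfloor 2^k/(64r)\rfloor$ and $s_0=\lfloor s/2\rfloor$. Let $S$ be a set of at most $s$ positions, and fix a color $c$. The \emph{weight} of $\nu$ is the number of members of $S$ with $c$-leaf below $\nu$, plus the number of guards in $S$ of type $(c,\nu')$ with $\nu'$ equal to or below $\nu$. Call $\nu$ \emph{heavy} if its weight is at least $|\nu|$. The root is not heavy. Let $D_c(S)$ be the set of leaves below parents of heavy nodes, so that $|D_c(S)|\le4s$.

The $c$-leaf of each $x\in S$ is heavy. Send $x$ to the parent $\nu$ of the highest heavy node above this leaf. As $\nu$ is not heavy, there are enough guards of type $(c,\nu)$ outside $S$ for all the positions sent to $\nu$. So $S$ can be matched to guards of color $c$ outside $S$, each of which sees its partner and sees only positions with $c$-leaf in $D_c(S)$.

Say that $S$ \emph{overloads} $x\notin S$ if the $c$-leaf of $x$ is in $D_c(S)$ for at least $\ell$ colors $c$. Given the leaves of $S$, this has probability at most $\binom r\ell(16r)^{-\ell}\le n^{-4}$. Since $n^sn^{-4(s-s_0)}<1$, we can fix the leaves so that there is no sequence of $s$ distinct positions in which each of the last $s-s_0$ is overloaded by its predecessors. Adding overloaded positions one at a time, we conclude that every set of $s_0$ positions lies in a set $S$ with $|S|\le s$ that overloads nothing.

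The label of a guard says whether its third unit is used and whether it is \emph{on}. Its list contains the third unit if that is unused. If a guard of color $c$ is on, its list also contains all slots with shade in $c$ at the positions it sees. A choice consists of a set $S$ of at most $s$ inactive positions, a matching of $S$ in each color to active guards that see their partners, and a set of third units making $M=n+g$. Exactly the matched guards are on. There are enough third units since $g\ge3s$. Form the assembly with $\kappa=1$ and $\eta=1/(48m)$, selecting the slots that have never been replaced.

By Lemma~\ref{lem:assembly} the new graph is $((n+g)a,24m)$-tight. The ratio $b/a$ grows by a factor at most $1+\ell^{-4}$, and the proportion of replaced slots grows by at most $3\ell^{-4}$. As $\ell$ grows geometrically, the sum of $\ell^{-4}$ over all steps is $O(m^{-4/3})$. So (a) persists.

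For (b), decrease $\sigma$ by $\ell^{-4}$, which keeps it positive, and fix $J$. Call a position \emph{bad} if one of its units fails the event in (b) for the union of $J$ with some $\ell$ colors. Positions are independently bad with probability at most $3r^\ell2^{-z}\le2^{-z/2}$. Hence, with probability at least $1-2^{-zs_0/4}$, at most $s_0$ are bad. In that case put them in a set $S$ that overloads nothing, and use the matchings above. Fewer than $\ell$ colors are listed at each active position, so Lemma~\ref{lem:assembly} gives the required independent set. Thus (b) persists with $zs_0/4$ in place of $z$.

Each step divides $z/b$ by at most $\ell^{16}$, so $z\ge b\,2^{-O((\log\log b)^2)}$ throughout. After many steps, take $J=\emptyset$ and fix the shades by averaging. No slot is replaced twice, so slots and groups have bounded size. Tightness therefore passes from slots to vertices. For a small constant $p$, deleting vertices with probability $p$ touches each group with probability at most $1/4$. This gives the stated probability bound.

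\medskip\noindent\emph{Tameness.}
The edges inherited from the multipartite graphs form a tame graph. So do the edges from Lemma~\ref{lem:labels}, since its applications have disjoint vertex sets. Every vertex has at most one list, and the units from all steps form a laminar family. It remains to consider the colored parts of the lists.

Fix a set $\Xi$ of vertices, and consider a copy $A$ of one of the intermediate assemblies. If $\Xi\cap A$ lies within one position of $A$, then each colored list in $A$ traces on $\Xi$ the elements of $\Xi\cap A$ with shade in some interval. This gives $O(|\Xi|^3)$ traces over all such $A$. There are fewer than $|\Xi|$ other copies $A$, and the colored lists within each form a laminar family. These give $O(|\Xi|^2)$ further traces.
\end{proof}

\subsection{Many graphs on one vertex set}\label{sec:T}

Take $H$ from Lemma~\ref{lem:H} with $b$ large, and put
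\[f=2^{\lceil\sqrt{\log b}\,\rceil},\qquad t=f^9,\qquad m=9\big\lfloor\gamma\sqrt{\log b}/20\big\rfloor,\qquad U=\F_f^m=\F_t^{m/9},\]
where the last identification is $\F_f$-linear. Then $b^{\gamma/3}\le|U|\le b^\gamma$ and $2^m\le f$. Add fewer than $|U|$ universal vertices to $H$ so that its order, still called $b$, is divisible by $|U|$. This preserves the properties of $H$ with a larger $d$ and the same $z\ge b/(2f)$.

We use $U$ as a set of positions, all of them guards. A \emph{cell} of depth $j$ is the set of strings with a given prefix of length $j$, and a \emph{bottom cell} has depth $m-2$. Identify $1,\dots,m-2$ with distinct elements of $\F_f$. If $u_{m-1}=j\in[m-2]$ and $u_m\ne u_j$, give the position $u$ a \emph{tree role}, whose list is the cell with prefix $(u_1,\dots,u_{j-1},u_m)$. Thus for a cell $C$ of depth $j\in[m-2]$, each bottom cell in a sibling of $C$ contains exactly one position with list $C$. For every $u\in U$ also create a \emph{private role} with list $\{u\}$.

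\begin{claim}\label{cl:repair}
The private roles can be hosted, boundedly many at each position, so that the following holds. Every $S_0\subseteq U$ with $|S_0|\le s:=|U|/f^7$ lies in a set $S$ of size at most $|U|/f^4$ whose members can be matched to distinct roles listing them. Each of these roles has its list inside $S$ and a host outside $S$.
\end{claim}

\begin{proof}
Identify the private roles with $U$. Given $S_0,Q\subseteq U$ of size at most $s$, let $A=S_0\cup Q$. Working upwards from the bottom cells, call a cell \emph{dead} if $A$ has density more than $1/(2f^2)$ in it, or if smaller dead cells cover at least half of it. Let $S(S_0,Q)$ be the union of the dead cells. It contains $A$. By induction on $j$, the dead cells inside a cell $C$ of depth $m-2-j$ cover at most $2^{j+1}f^2|A\cap C|$ positions. So $|S(S_0,Q)|\le|U|/f^4$.

There are at most $(ef^7)^s$ sets $S_0$, so Lemma~\ref{lem:hosts} applies with $\mu=f^{-4}$ and $k=4$. Given $S_0$, take the resulting $Q$ and let $S=S(S_0,Q)$. Match the members of $S\setminus Q$ to their private roles. If $C$ is a maximal dead cell with parent $C'$, then more than half of the bottom cells of $C'$ avoid $S$. They supply more than $|C'|/(2f^2)\ge|Q\cap C|$ tree roles with list $C$. Match $Q\cap C$ to these.
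\end{proof}

Place three copies of $H$ at each position. A label says whether the third copy is used and which of the roles hosted there are on. Its list consists of the unused copy, if any, and all slots at positions listed by the roles that are on. A choice consists of a set of inactive positions, a matching of these to distinct roles that list them, an active host at which each matched role is on, and third copies making $M=2|U|$. Select all slots and form the assembly, enlarging $d$ as needed. Its slots have bounded size. So it is $(a,d)$-tight with single vertices as slots, where from now on $a=2|U|\alpha(H)$ and $d$ is a new constant.

We now lay out this assembly in many ways. Fix a constant $D$ with $|U|^D\ge b$, and a set $Y=U\times Y'$ of size $b$ with $Y'\subseteq U^{D-1}$. Let $X=U\times Y$. For $i\in\F_t$ define $\varphi_i:X\to U$ by
\[\varphi_i(y_0,y_1,\dots,y_D)=y_0+iy_1+\dots+i^Dy_D.\]
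Dropping $y_0$ maps each fiber of $\varphi_i$ bijectively onto $Y$. Two distinct elements of $X$ share a fiber for at most $D$ values of $i$. Under the uniform measure on $X$, the maps $\varphi_i$ are uniform and pairwise independent, because $y_0$ and $y_1$ are unrestricted.

Fix the graph from Lemma~\ref{lem:labels} used in the assembly, with the slots at each position indexed by $Y\times[3]$. Let $\Omega=X\times[3]\times[L]\times[K]$. A \emph{graph of type $i$} on $\Omega$ is obtained as follows. For each $u\in U$ choose a bijection $Y\to V(H)$, and use it to index the three copies of $H$ at $u$. Form the assembly, and identify $(u,y)$ with the element of $\varphi_i^{-1}(u)$ that projects to $y$. A set $Z\subseteq X$ \emph{spoils} $u$ if the image of $Z\cap\varphi_i^{-1}(u)$ in $V(H)$ meets all maximum independent sets of $H$.

\begin{lemma}\label{lem:T}
For each $i\in\F_t$, let $T_i$ be any graph of type $i$.
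\begin{enumerate}[(i),nosep]
\item Each $T_i$ is $(a,d)$-tight.
\item If $Z$ spoils at most $|U|/f^7$ positions of $T_i$, then $T_i$ has an independent set of size $a$ with no vertex over $Z$.
\item The family $\{N_{T_i}(v):i\in\F_t,\ v\in\Omega\}$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
We have seen (i), and (ii) follows from Claim~\ref{cl:repair} and Lemma~\ref{lem:assembly}.

For (iii), let $\Gamma(u)$ be the set of positions whose tree role lists $u$. Each $N_{T_i}(v)$ is a Boolean combination of boundedly many sets of the following kinds:
\begin{enumerate}[(a),nosep]
\item sets defined by labels, or by the relation in Lemma~\ref{lem:labels}(iv);
\item the neighbors of $v$ at its own position;
\item the vertices over $\varphi_i^{-1}(C)$ for a cell $C$, possibly a singleton, or over $\varphi_i^{-1}(\Gamma(u))$.
\end{enumerate}
The family (a) is tame and does not depend on $i$. For (b), fix $\Xi\subseteq\Omega$. There are $O(|\Xi|)$ traces lying over a single element of $X$. All other traces come from at most $D|\Xi|^2$ values of $i$, and $T_i$ is tame within each position. So (b) is tame.

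For (c), fix $\Xi\subseteq X$. Each digit of $\varphi_i(x)$ is an $\F_f$-affine function of $(i,i^2,\dots,i^D)\in\F_f^{9D}$. If $\varphi_i(x)$ and $\varphi_i(x')$ first differ at digit $j$, then the $j$-th digit of their difference is not in the span of the earlier ones, as an affine function. For given $x,x'$ this leaves at most $9D+1$ values of $j$. Let $\mathcal J$ consist of these values for all pairs in $\Xi$, together with $m-1$ and $m$. Consider the equations
\[\varphi_i(x)_j=\varphi_i(x')_{j'}\quad(j,j'\in\mathcal J),\qquad \varphi_i(x)_{m-1}=j\quad(j\in\mathcal J\cap[m-2]),\]
for $x,x'\in\Xi$. They are polynomially many affine equations in $9D$ unknowns. The set of those that hold is determined by a basis of size at most $9D$, so there are polynomially many patterns of truth values. Fix a pattern. It determines the first difference for each pair.

A nonempty trace of a cell is now determined by one of its elements and by the place of the cell's depth relative to $\mathcal J$. For a nonempty trace of $\Gamma(u)$, take an element $x$ for which $w=\varphi_i(x)$ has the largest value $j=w_{m-1}$. Then $u$ begins with $(w_1,\dots,w_{j-1},w_m)$. Let $w'=\varphi_i(x')$ first differ from $w$ at digit $k\le\infty$. Then $x'$ is in the trace exactly when one of the following holds:
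\begin{itemize}[nosep]
\item $k<j$ and $(w'_{m-1},w'_m)=(k,w_k)$;
\item $k\ge j$ and $(w'_{m-1},w'_m)=(w_{m-1},w_m)$, with $w'_k\ne w'_m$ if $k=j$.
\end{itemize}
This is again determined by the pattern, by $x$, and by the place of $j$ relative to $\mathcal J$.
\end{proof}

\subsection{Lists of bounded VC-dimension}

Claim~\ref{cl:repair} repairs only a vanishing proportion of the positions. The next lemma allows a constant proportion. Without tameness, a similar assertion is proved in~\cite[Lemma 2.4]{Xu}. From there we borrow the use of a maximal inequality and the idea of hiding unwanted parts of lists in a small random set. All notation in this subsection is local to it.

\begin{lemma}\label{lem:lists}
For every $\eps>0$ there is $\lambda>0$ such that the following holds for large $N$. Let $V=\F_3^N$ and $n=3^N$. There is a set $W$ of $4n$ roles, whose lists form a tame family of subsets of $V$, with this property. For all $Z\subseteq V$ and $E\subseteq W$ of size at most $\lambda n$, the points of $Z$ can be matched to distinct roles outside $E$ that list them, so that the union of the lists used has size at most $\eps n$.
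\end{lemma}

\begin{proof}
It suffices to obtain $O(\eps)n$ with an absolute implied constant. Choose constants $\eps\gg\tau\gg1/J_0\gg\lambda$, with $J_0$ even. Cells of $V$ are defined by prefixes. We use the \emph{maximal inequality}: in a nested sequence of partitions, the parts in which a set $A$ has density more than $\beta$ cover at most $|A|/\beta$ elements. To see this, sum over the maximal such parts.

We build four sets $W_0,\dots,W_3$ of $n$ roles. In $W_0$, every cell of depth $2J_0$ is the list of $n/3^{2J_0}\ge2\lambda n$ roles. The roles in $W_1$ will thin out $Z$, and the other roles will cover what remains by cells.

\medskip\noindent\emph{Step 1: the lists of $W_1$.}
Let $J_1=\lceil N^{0.95}\rceil$. Let $p_j$ be the least power of $3$ with $p_j\ge j^2$, and put $D_j=2^jp_j$. Cut the initial digits into consecutive segments indexed by the \emph{levels} $j=J_0,\dots,J_1$, where segment $j$ takes $p_j$ values. A \emph{$j$-cell} is a cell specified by the segments before $j$. Its depth is at most $j^{1.05}=o(N)$.

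Identify $W_1$ with $V$. For $x\in V$, a level $j$ and a value $c$ of segment $j$, let $Q_j(x,c)$ be the part of the $j$-cell of $x$ where segment $j$ equals $c$. For each triple $(j,x,c)$, draw $2^j$ independent uniform roles from $Q_j(x,c)$ and put $x$ on their lists. We claim that the following hold together with positive probability.
\begin{enumerate}[(a),nosep]
\item No five lists have five common points. In particular, these lists are tame.
\item All but $\eps\tau n$ roles are drawn at most $2D_j$ times at every level $j$.
\item If $A$ has density at most $1/(256D_j)$ in a $j$-cell containing it, then for each $c$ the triples $(j,x,c)$ with $x\in A$ draw at least $\frac34 2^j|A|$ distinct roles.
\item For $E'\subseteq W_1$, call $(j,x,c)$ \emph{unlucky} if $E'$ has density at most $\tau$ in $Q_j(x,c)$ but contains at least half of the triple's draws. For every $E'$, the sum of $2^j$ over the unlucky triples is at most $\eps n$.
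\end{enumerate}
Property (a) fails with probability at most $n^{10}(n^{-1+o(1)})^{25}$. A role is drawn $D_j$ times on average at level $j$. So the expected number of exceptions to (b) is at most $n\sum_je^{-D_j/3}\le\eps\tau n/2$.

For (c), let $|A|=s$ and $u=2^js/|Q_j(x,c)|\le1/256$. A quarter of the draws repeat earlier ones with probability at most $(16u)^{2^js/4}\le u^{2^js/8}$. There are at most $(eD_j/u)^s$ sets $A$ in a given $j$-cell, so together they contribute at most $u^{2s}$. Summing over $s$ gives $O(1/n)$, and there are $n^{o(1)}$ choices of level, cell and $c$.

For (d), fix $E'$, let $\Sigma$ be the sum, and put $\rho=(4\tau)^{1/4}$. Triples are independently unlucky with probability at most $\rho^{2\cdot2^j}$. Hence $\mathbb E\rho^{-\Sigma}\le\exp(n\sum_jp_j\rho^{2^j})\le2^n$, and $\Pr(\Sigma>\eps n)\le2^n\rho^{\eps n}\le4^{-n}$. Sum over $E'$. We now fix lists satisfying (a)--(d).

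\medskip\noindent\emph{Step 2: thinning $Z$.}
Given $Z$ and $E$, let $E'$ consist of $E\cap W_1$ and the exceptions to (b). Choose independent uniform values $c_j$ of the segments. Put $Z_{J_0}=Z$, and let $Z_{j+1}$ consist of those $x\in Z_j$ for which $(j,x,c_j)$ is unlucky. By (d) and $D_{j+1}\le6D_j$, the expectation of $\sum_jD_j|Z_j|$ is $O(\eps)n$. Let $B$ be the union of:
\begin{itemize}[nosep]
\item the points whose segment $j$ equals $c_j$ for some $j$;
\item the cells, of any depth, in which some $Z_j$ has density more than $1/(256D_j)$;
\item the points $x$ such that $E'$ has density more than $\tau$ in some $Q_j(x,c_j)$.
\end{itemize}
The first set has size at most $n\sum_j1/p_j\le\eps n$. The second has expected size $O(\eps)n$ by the maximal inequality. For the third, call a cell \emph{dense} if $E'$ has density more than $\tau$ in it. A uniform $x$ lies in a dense cell with probability at most $2\eps$. Given the $j$-cell of $x$, the cell $Q_j(x,c_j)$ has the same distribution as the $(j+1)$-cell of $x$. Therefore
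\[\sum_j\Pr\big(Q_j(x,c_j)\text{ is dense, and no $i$-cell of $x$ with $i\le j$ is dense}\big)\le2\eps.\]
So the third set has expected size at most $4\eps n$. Fix the $c_j$ so that $|B|+\sum_jD_j|Z_j|=O(\eps)n$.

Consider a level $j$ and a $j$-cell $C\not\subseteq B$. For each $x\in C\cap(Z_j\setminus Z_{j+1})$, fewer than half of the draws of $(j,x,c_j)$ lie in $E'$. By (c) and Hall's theorem, these points can be matched to their draws outside $E'$. A role used here first agrees with $(c_i)$ in segment $j$, so different pairs $(j,C)$ use different roles. Its list has at most $4D_j$ points from levels up to $j$. The points from later levels have segment $j$ equal to $c_j$ and lie in $B$. Thus the lists used so far cover $O(\eps)n$ points.

Let $Z'$ be the set of unmatched points. We claim that
\begin{equation}\label{eq:thin}
|Z'\cap C|\le2^{-k^{0.95}}|C|\quad\text{for every cell $C\not\subseteq B$ of depth $k$.}
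\end{equation}
Indeed, put $j=\max\{J_0,\lceil k^{0.95}\rceil\}$. If $x\in Z'\cap C$ were in $Z_i\setminus Z_{i+1}$ for some $i<j$, then its $i$-cell would lie in $B$ and would contain $C$. So $Z'\cap C\subseteq Z_j$, and~\eqref{eq:thin} follows from the definition of $B$. In particular, every cell of depth $N'=N-\lceil N^{0.9}\rceil$ that meets $Z'$ lies in $B$.

\medskip\noindent\emph{Step 3: the lists of $W_2$ and $W_3$.}
These lists do not depend on $Z$ or $E$. The \emph{scales} are the numbers $J=J_0,2J_0,4J_0,\dots$ with $2J<N'$. Scale $J$ is in charge of the depths $k$ with $2J<k\le\min\{4J,N'\}$. Assign the scales alternately to $W_2$ and $W_3$. We describe either set; ``earlier'' and ``later'' refer to its own scales, whose intervals $(J,4J]$ are disjoint.

For a scale $J$ put $m=\lceil J^{0.8}\rceil$. Among the digits in $(J,3J/2]$ choose ten groups of $m$ \emph{blocks}, all disjoint and of length $\lceil3\log_3J\rceil$. Each $a\in\mathbb Z_m^{10}$ specifies a set $T_a$ of ten blocks, one from each group. Give the depths $k$ of this scale disjoint sets $A_k\subseteq\mathbb Z_m^{10}$, each a union of $m^4$ cosets of the diagonal. Then $|A_k|\ge J^4$, and every block lies in $T_a$ for a $1/m$ fraction of $a\in A_k$.

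A role consists of a string $y\in\F_3^{N'}$, a vector $u_J$ on the blocks of each scale $J$, and padding that brings the number of digits to $N$. At scale $J$, write $\theta$ for $u_J$ together with all earlier vectors; it has at most $J^{0.9}$ digits. Define an offset $F(a,\theta)$, supported on $(J,4J]$ and truncated to $N'$ digits, as follows. On the blocks in $T_a$ it equals $u_J$. On the other blocks it equals a uniform vector $\xi_a$. Its remaining digits are uniform. All these choices are independent, except that $\xi_a$ is shared by all $\theta$. For each scale, each of its depths $k$ and each $a\in A_k$, the role has a \emph{piece}: the cell of depth $k$ that agrees with $y+F(a,\theta)$. Its list is the union of its pieces.

We can fix the offsets so that two properties hold at each scale.
\begin{enumerate}[label=(\alph*),start=5,nosep]
\item Add a symbol $0$ to the indices $(a,\theta)$, with $F(0)=0$. If $\beta_1\ne\beta_2$ and $F(\beta_1)-F(\beta_2)=F(\beta_1')-F(\beta_2')$ on the digits in $(3J/2,2J]$, then $\beta_1=\beta_1'$ and $\beta_2=\beta_2'$.
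\item For every $\theta$, every depth $k$ and every nontrivial character $\chi$ of the digits in $(J,k]$, we have $|\mathbb E_{a\in A_k}\chi(F(a,\theta))|\le2J^{-0.8}$.
\end{enumerate}
Indeed, each of the $3^{O(J^{0.9})}$ possible violations of (e) is a nontrivial linear relation over $\F_3$, and has probability $3^{-J/2}$. In (f) the terms are independent. They have mean zero unless $\chi$ is supported on the blocks in $T_a$, which happens for at most a $1/m$ fraction of them. By Hoeffding's inequality, their average deviates from its mean by $1/J$ with probability $e^{-\Omega(J^2)}$. There are only $3^{O(J)}$ triples $(\theta,k,\chi)$.

These lists have VC-dimension at most $4$. Suppose that five points are shattered, and order them lexicographically. Cells are intervals in this order. So if a list avoids the second and fourth points, then each of its pieces contains at most one of the other three. Take such a role $w$ listing all three. Name them $x_0,x_1,x_2$ so that a piece containing $x_0$ has the least depth. Take such a role $w'$ listing $x_1,x_2$ but not $x_0$.

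Choose pieces of $w$ and of $w'$ containing $x_1$ and $x_2$, and let $J$ be the earliest scale of these four. Later offsets vanish on the first $2J$ digits. So on these digits
\[x_i=y+F(\beta_i)=y'+F(\beta_i')\qquad(i=1,2),\]
where the index $0$ stands for a later piece. At least one of the pairs $(\beta_1,\beta_2)$ and $(\beta_1',\beta_2')$ has distinct entries. By (e) the pairs are equal, and some $\beta_i$ is nonzero. Thus $w$ and $w'$ have the same $\theta$ at scale $J$, and $y,y'$ agree up to the depth of the piece $\beta_i$. These data determine the piece of $w$ containing $x_0$. So $w'$ lists $x_0$, a contradiction.

\medskip\noindent\emph{Step 4: matching $Z'$.}
For each scale $J$ choose independent uniform vectors $c_J^0,c_J^1,\dots,c_J^J$ on its blocks. Let $B'$ be the set of points that agree with one of these vectors on an entire block. Then $|B'|\le n\sum_J10m(J+1)J^{-3}\le\eps n$.

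For $x\in V$, let $W_J(x)$ be the set of roles, in the family of scale $J$, such that $y=x$ on the first $J$ digits and $u_{J'}=c^0_{J'}-x$ on the blocks of every earlier scale $J'$. All earlier pieces of these roles lie in $B'$.

Let $C$ be the cell of depth $k$ containing $x$, where $k$ belongs to scale $J$. For $a\in A_k$ and a value $u$ of $u_J$, the \emph{bundle} $(C,a,u)$ consists of the roles in $W_J(x)$ with $u_J=u$ whose piece $a$ equals $C$. It has at least $3^{-J^{0.9}}|C|$ members. Their strings $y$ share the first $k$ digits, so all their later pieces lie in one cell of depth $k$.

Call the bundle \emph{live} if at most half of it lies in $E$. Say that it \emph{fits} $c$ if $x-\xi_a+u=c$ on all blocks outside $T_a$. In that case $y+u=c$ on these blocks. For $a'\ne a$, one of these blocks is in $T_{a'}$, so piece $a'$ agrees with $c$ on a block. Call $C$ \emph{served} if some live bundle of $C$ fits one of $c_J^1,\dots,c_J^J$. For a role in such a bundle, all pieces of scale at most $J$ other than $C$ lie in $B'$.

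We show that few points lie in unserved cells. Take $x$ uniformly. The sets $W_J(x)$ are distributed as the parts containing a uniform role in a nested sequence of partitions of $W_2$ or $W_3$. So, except with probability $16\lambda$, the set $E$ has density at most $1/8$ in all of them.

Condition on the vectors $c^0_{J'}$ and the first $J$ digits of $x$, and suppose that this density bound holds for $W_J(x)$. Partition $W_J(x)$ according to $u_J=u$ and the digits $v$ of $y$ in $(J,k]$. Let $g_u(v)=1$ if more than half of this part lies in $E$, and $g_u(v)=0$ otherwise. The proportion of bundles of $C$ that are not live is
\[g(x)=\mathbb E_u\,\mathbb E_{a\in A_k}\,g_u\big(x-F(a,\theta)\big).\]
Its mean is at most $1/4$. By (f), Parseval's identity and convexity, its variance is at most $4J^{-1.6}$. Hence $\Pr(g(x)>1/2)\le64J^{-1.6}$.

If we choose a uniform bundle of $C$ and then a uniform vector that it fits, the vector is uniform. So when $g(x)\le1/2$, at least half of all vectors are fitted by live bundles, and $C$ is unserved with probability at most $2^{-J}$. Summing over the depths, a uniform point lies in an unserved cell with probability at most $16\lambda+O(\sum_{k>2J_0}k^{-1.6})\le\eps$. Fix the vectors so that unserved cells cover at most $\eps n$ points.

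Call a cell of depth in $(2J_0,N']$ \emph{bad} if it is unserved or lies in $B\cup B'$. Every $x\in Z'$ lies in a bad cell. Let $C(x)$ be the parent of the largest one. The distinct cells $C(x)$ have total size $O(\eps)n$. If $C(x)$ has depth $2J_0$, match $x$ into $W_0$. Otherwise $C=C(x)$ is not bad. Fix a bundle serving $C$. It has at least $\frac12 3^{-J^{0.9}}|C|\ge|Z'\cap C|$ roles outside $E$, by~\eqref{eq:thin}, and we match all $x$ with $C(x)=C$ to these.

The bundles fixed for distinct cells are disjoint, since otherwise one of the two cells would lie in $B'$. The lists in the bundle for $C$ cover at most $2|C|$ points outside $B'$. This completes the matching.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We return to the notation of Section~\ref{sec:T}. Fix an integer $q\ge d+1$. We need the following partitions, which go back to the grids of~\cite{FLNRRS}.

\begin{lemma}[{\cite[Lemma 2.1]{Xu}}]\label{lem:lines}
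For fixed $q\ge2$ and large $k$, there are $2^k$ partitions of a set $P_0$ into $q$-sets, where $|P_0|\le k^{O_q(k)}$, and maps $c_i:P_0\to\mathbb Z_{2q}$, such that for $i\ne j$ the maps $c_i$ and $c_j$ agree at most once on each part of partition $i$.
\end{lemma}

Apply this with $2^k=t$, and match the partitions $1,\dots,t$ with the types in $\F_t$. Take a prime $r$ with $t<r\le2t$. The \emph{sites} are the elements of $P=P_0\times\F_r^2$; their number is $n=b^{o(1)}$. For each part $\{x_1,\dots,x_q\}$ of partition $i$, in a fixed order, and each $y\in\F_r^2$, call
\[\{(x_k,\;y+k(i,i^2)):k\in[q]\}\]
an \emph{$i$-line}. The $i$-lines partition $P$ and inherit the property in Lemma~\ref{lem:lines}.

Two sites lie on at most one common line. Moreover, at most $8q^2$ sites are collinear with two given distinct sites. Indeed, for nonzero $k,k'$ with $|k|,|k'|<q$, the value of $k(i,i^2)+k'(j,j^2)$ leaves at most two possibilities for $i$, unless $k+k'=0$ and $i=j$. In that case the two given sites would coincide.

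\medskip\noindent\emph{Roles.}
Embed $P$ in $\F_3^N$ with $3^N<3n$. Take the roles of Lemma~\ref{lem:lists} for $\eps=1/(30q)$, with lists restricted to $P$. Add a private role with list $\{x\}$ for each site $x$.

Let $Q$ be a set of at most $s=\lfloor\lambda n\rfloor$ roles. Use Lemma~\ref{lem:lists} to fix a matching of the sites whose private roles lie in $Q$ to roles outside $Q$. For a union $S_0$ of $i$-lines with $|S_0|\le n/10$, let $S(i,S_0,Q)$ consist of $S_0$ and all $i$-lines that meet the lists in this matching. It has at most $n/5$ sites. There are at most $4^n$ pairs $(i,S_0)$, so Lemma~\ref{lem:hosts} applies with $\mu=1/5$ and a large constant $k$. We obtain hosts, with at most a constant number $\kappa$ of roles per site, such that the following holds.
\begin{itemize}
\item[$(*)$] Every union of $i$-lines with at most $n/10$ sites lies in a union $S$ of $i$-lines with $|S|\le n/5$ whose sites can be matched to distinct roles listing them. Each of these roles has its list inside $S$ and a host outside $S$.
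\end{itemize}
Here the sites not covered by the fixed matching use their private roles.

\medskip\noindent\emph{A graph for each line.}
Give each $i$-line $\Lambda$ a graph $T_\Lambda$ of type $i$, choosing all the bijections independently and uniformly. An \emph{erasure} is a subset of $P\times X$. Given an erasure, let $Z_\Lambda$ be the set of elements of $X$ erased at some site of $\Lambda$. Call $\Lambda$ \emph{bad} if $Z_\Lambda$ spoils more than $|U|/f^7$ positions of $T_\Lambda$. Put $\rho=p/(4q)$ and $\delta=\rho/(20q)$.

\begin{claim}\label{cl:erase}
The graphs $T_\Lambda$ can be fixed so that, for every erasure of size at most $\delta n|X|$, there is an $i$ for which the bad $i$-lines cover at most $n/10$ sites.
\end{claim}

\begin{proof}
Fix an erasure. For an $i$-line $\Lambda$ and $u\in U$, call $(\Lambda,u)$ \emph{crowded} if $|Z_\Lambda\cap\varphi_i^{-1}(u)|>pb/2$. We have $\Pr(\mathrm{Bin}(b,p)\ge pb/2)\ge1/2$. So, by Lemma~\ref{lem:H} and monotonicity, each uncrowded pair is spoiled with probability at most $2^{1-z}$, independently. Put $w=\lceil4n|X|/z\rceil=O(n|U|f)$. The probability that $w$ uncrowded pairs are spoiled is at most
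\[(nt|U|\,2^{1-z})^w\le2^{-zw/2}\le2^{-2n|X|}.\]
Fix the graphs so that this happens for none of the at most $2^{n|X|}$ erasures.

Call a site \emph{heavy} if more than $\rho|X|$ elements are erased there. For each $i$, the $i$-lines through heavy sites cover at most $n/20$ sites. Let $Z$ be the set erased at any other site. By pairwise independence, the functions $\mathbb E[1_Z\mid\varphi_i]-\mathbb E1_Z$ are projections of $1_Z$ onto mutually orthogonal spaces. Their squared norms sum to at most $1$. Hence $Z$ has density more than $2\rho$ in at most $|U|/\rho^2$ of all the fibers $\varphi_i^{-1}(u)$.

So the lines without heavy sites account for $O(n|U|)$ crowded pairs, and for $O(n|U|f)$ spoiled pairs. Thus $O(nf^8)$ of these lines are bad. As $t=f^9$, some partition contains only $O(n/f)=o(n)$ of them.
\end{proof}

\medskip\noindent\emph{The graph.}
A choice consists of an index $i$, a union $S$ of $i$-lines, a matching of $S$ to distinct roles listing its sites, a host outside $S$ for each matched role, and $|S|/q$ further $i$-lines outside $S$. The sites outside $S$ are active. Each site has two \emph{layers} of slots, each indexed by $\Omega$. Every active $i$-line uses its first layer, and the further lines also use their second. So $n/q$ layers of lines are used in total. The label of an active site $x$ records $c_i(x)$, whether its second layer is used, and which of its roles are \emph{on}, meaning that they are matched with $x$ as the chosen host. There are boundedly many labels.

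Apply Lemma~\ref{lem:labels} to the sites, with $2|\Omega|$ slots each and $\eta=1/(2dq(\kappa+1))$. Obtain $G$ by adding three kinds of edges.
\begin{enumerate}[label=(E\arabic*),nosep]
\item Join each vertex whose label leaves the second layer unused to all other vertices in the second layer of its site.
\item Join each vertex whose label has a role on to all other vertices at the sites on the list of that role.
\item Let $x\ne x'$ lie on a $j$-line $\Lambda$. Join a vertex at $x$ recording $c_j(x)$ to a vertex at $x'$ recording $c_j(x')$ if they are in the same layer and the indices of their slots are adjacent in $T_\Lambda$.
\end{enumerate}
Then $|G|=O(n|X|)$, and $a\ge|\Omega|/d\ge|X|/d$. The next three claims therefore prove the theorem. The first follows~\cite[Claim 3.3]{Xu}.

\begin{claim}
$\alpha(G)\le na$.
\end{claim}

\begin{proof}
Let $I$ be independent. Call a site strong if it contains at least $2\eta|\Omega|$ vertices of $I$, and weak otherwise. A weak site contains at most $a/(q(\kappa+1))$ vertices of $I$. Take the choice from Lemma~\ref{lem:labels}(iii). By (E1), the unused layers of strong sites miss $I$.

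Consider a used layer of an active line $\Lambda$. Let $A\subseteq\Omega$ be the set of indices occupied at two or more of its strong sites. By (E3), $A$ is independent in $T_\Lambda$, and the indices occupied at exactly one strong site lie in $R(A)$. So the strong sites contribute at most $q|A|+d(a-|A|)\le qa$ to this layer. If $\Lambda$ has a weak site, they contribute at most $(q-1)|A|+d(a-|A|)\le(q-1)a$.

An inactive site meeting $I$ is weak, and by (E2) so is the host of its role. Charge the site to this host. An active line with a weak site then accounts for at most $q(\kappa+1)$ weak sites, which contribute at most $a$ in total. Summing over the $n/q$ used layers gives $|I|\le na$.
\end{proof}

\begin{claim}
After deleting any $\delta n|X|$ vertices, $G$ still has an independent set of size $na$.
\end{claim}

\begin{proof}
For each deleted vertex, erase at its site the element of $X$ under its slot. By Claim~\ref{cl:erase} and $(*)$, there is a choice, with index $i$ say, in which all bad $i$-lines are inactive and the roles that are on list only inactive sites. For each active $i$-line $\Lambda$, Lemma~\ref{lem:T}(ii) gives an independent set of size $a$ in $T_\Lambda$ with no vertex over $Z_\Lambda$. At every site of $\Lambda$ and in every used layer, take the slots with these indices. From each of them take the vertex given by Lemma~\ref{lem:labels}(ii).

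We obtain $na$ undeleted vertices. They span no edge of kind (E1) or (E2), and no edge of kind (E3) on an $i$-line. On a $j$-line with $j\ne i$, at most one site records its value of $c_j$, so there are no such edges there either.
\end{proof}

\begin{claim}
$G$ is tame.
\end{claim}

\begin{proof}
The graph from Lemma~\ref{lem:labels} and the edges (E1) are tame. So are the edges (E2), since each vertex uses at most $\kappa$ lists from a tame family. Consider now only the edges (E3).

A site $x$ lies on one line of each type, and any other site lies on at most one of these lines. By Lemma~\ref{lem:T}(iii), the traces of all neighborhoods on the vertices at $x$ form a tame family. By transposition, so do the full neighborhoods of the vertices at $x$.

Fix $\Xi\subseteq V(G)$. The first fact gives a polynomial bound on the number of traces on $\Xi$ that lie within one site. Every other trace belongs to a vertex at a site collinear with two sites meeting $\Xi$. There are at most $8q^2|\Xi|^2$ such sites, and by the second fact each gives polynomially many traces.
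\end{proof}

\subsection{Proof of Theorem~\ref{stable}}

Give every nonempty $U\subseteq V(G)$ \emph{rank} at least $0$. Give it rank at least $r+1$ if, for some vertex $w$, both $U\cap N(w)$ and $U\setminus N(w)$ have rank at least $r$. In a $k$-stable graph the rank of $V(G)$ is bounded in terms of $k$; see~\cite[Lemma 6.7.9]{Hodges}. We split sets according to rank as in the stable regularity lemma of Malliaris and Shelah~\cite{MS}, with a smaller threshold at each lower rank.

We prove the following by induction on $r$. If $U$ has rank at most $r$ and $0<\beta\le1$, then at most $5^rn^{1-2^{-r}}/\beta$ vertices suffice to meet all maximal independent sets $I$ with $|I\cap U|\ge\beta|U|$. The theorem is the case $U=V(G)$ and $\beta=\alpha(G)/n$.

If $r=0$, all vertices of $U$ have the same neighborhood. So $I\supseteq U$, and one vertex suffices. For $r\ge1$ put $\eps=n^{-2^{-r}}$. We may assume that $\eps\le\beta/2$, as otherwise the bound exceeds $n$. As long as some neighborhood splits what is left of $U$ into two sides of size at least $\eps|U|$, remove a side of rank at most $r-1$. We remove at most $1/\eps$ sets, and a set $U'$ remains. By induction, $2\cdot5^{r-1}\eps n/\beta$ vertices meet every $I$ with density at least $\beta/2$ in a removed set.

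Any other $I$ has at least $\beta|U|/2\ge\eps|U|$ vertices in $U'$. Since $U'$ cannot be split further, $I$ lies in the set $A$ of vertices with fewer than $\eps|U|$ neighbors in $U'$. If such an $I$ exists, then by averaging some $v\in U'$ has at most $2\eps n/\beta$ neighbors in $A$. By maximality, $\{v\}\cup(N(v)\cap A)$ meets every such $I$. In total we have used at most $(2\cdot5^{r-1}+3)\eps n/\beta\le5^r\eps n/\beta$ vertices, as required.\qed

\end{document}
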